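\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\hex}{\mathrm{hex}}

\title[The free path length in a honeycomb]{The free path length in a
honeycomb: \\ an elementary proof of the limit law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Boca's theorem on the limiting distribution of
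the free path length in a regular hexagonal billiard with holes of
radius $\eps$ at the corners. It includes the error term
$O(\eps^{1/8-\delta})$ and both tail bounds, and it expresses the limit
through the areas of three convex polygons. The proof is elementary and
self-contained. With Weil's bound for Kloosterman sums it gives the
smaller error $O(\eps^{1/4-\delta})$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sect1}

Let $H$ be a regular hexagon of side $1$, and let $H_\eps$ be the part of
$H$ lying outside the six discs of radius $\eps$ about its vertices. A
particle leaves $\bx\in H_\eps$ in the direction $\omega$ and bounces
elastically off the sides. Its \emph{free path length}
$\tau_\eps^\hex(\bx,\omega)$ is the distance it covers before touching a
disc. We are concerned with the behavior, as $\eps\to0^+$, of
\begin{equation*}
\PP_\eps^\hex(\xi)=
\frac{\big|\{(\bx,\omega)\in H_\eps\times[0,2\pi]:
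\eps\tau_\eps^\hex(\bx,\omega)>\xi\}\big|}{2\pi|H_\eps|},
\qquad \xi\geqslant0 .
\end{equation*}

For the square lattice the corresponding limit was determined by Boca and
Zaharescu \cite{BZ}. Boca and Gologan \cite{BG} treated trajectories
issuing from the center of $H$, and Boca \cite{Bo} then proved the
following result.

\begin{theorem}\label{T1}
There is a continuous, strictly decreasing function
$\Phi^\hex:[0,\infty)\to(0,\infty)$ with $\Phi^\hex(0)=1$ and
$\Phi^\hex(\infty)=0$ such that, for every $\delta>0$,
\begin{equation}\label{1.1}
\PP_\eps^\hex(\xi)=\Phi^\hex(\xi)+O_\delta\big(\eps^{\frac18-\delta}\big)
\qquad(\eps\to0^+),
\end{equation}
uniformly on compact subsets of $[0,\infty)$. For suitable constants
$C_1,C_2>0$,
\begin{equation}\label{1.2}
\frac{C_1}{\xi}\leqslant\Phi^\hex(\xi)\leqslant\frac{C_2}{\xi}
\qquad(\xi\geqslant1).
\end{equation}
\end{theorem}

The proof in \cite{Bo} uses Farey fractions, the three-strip partition and
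Weil's bound. It follows each trajectory to its first obstacle through a
long list of cases, and obtains $\Phi^\hex$ as a sum of forty terms.
Marklof and Str\"ombergsson \cite{MS2} later proved that the limit exists
for all regular cut-and-project sets, the honeycomb among them, by means of
equidistribution theorems on homogeneous spaces. In the same framework,
Palmer and Str\"ombergsson \cite[Theorem 1.5]{PS} obtained tail bounds for
finite unions of translated lattices. These results carry no rate of
convergence. For a single lattice, Li \cite{Li} derived a power rate with
unspecified exponent from effective equidistribution theorems.

The purpose of this note is to prove all of Theorem \ref{T1} directly. The
idea is to avoid looking for the first obstacle. A segment that meets $N$
obstacles meets $(N-1)_+=\max\{N-1,0\}$ pairs of consecutive ones, and
\begin{equation}\label{1.3}
\mathbf 1_{\{N=0\}}=1-N+(N-1)_+ .
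\end{equation}
So it suffices to fix two obstacles and measure the lines that join them
without meeting a third. In suitable coordinates this measure is the area
of a polygon, and only three families of polygons occur. The only
cancellation needed comes from Kloosterman's elementary bound, which we
prove.

The resulting formula is as follows. For $z=(z_0,z_1)\in[0,1]^2$ put
$z(x)=(1-x)z_0+xz_1$. For a locally finite set $\cS\subset\R^2$ and $r>0$,
let $V(\cS,r)$ be the area of the set of $z\in[0,1]^2$ such that
\begin{equation}\label{1.4}
z(x)+\frac yr\notin[0,1]\quad
\text{for all $(x,y)\in\cS$ with $0<x<1$.}
\end{equation}
Since $z(x)\in[0,1]$, only points with $|y|\leqslant r$ matter, and
\eqref{1.4} defines a convex polygon, possibly empty. With $i,j$ ranging
over $\Z$, set
\begin{align*}
\cA_\alpha&=\{(i+j\alpha,\ j): j\not\equiv1\ (\mathrm{mod}\ 3)\},\\
\cB_\alpha&=\{(i+3j\alpha,\ j): i\not\equiv-1\ (\mathrm{mod}\ 3)\},\\
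\cC_\alpha&=\{(\tfrac12(i+3j\alpha),\ 2j): i\not\equiv1\ (\mathrm{mod}\ 3)\}.
\end{align*}
These sets depend only on the class of $\alpha$ in $\T=\R/\Z$. We shall
show that
\begin{equation}\label{1.5}
\Phi^\hex(\xi)=\Psi\Big(\frac{4\xi}{\sqrt3}\Big),\qquad
\Psi(s)=1-\frac{2s}3+\int_0^s(s-r)h(r)\,dr,
\end{equation}
where
\begin{equation}\label{1.6}
h(r)=\frac1{\pi^2}\int_0^1\Big(V(\cA_\alpha,r)+\frac32V(\cB_\alpha,r)
+\frac38V(\cC_\alpha,r)\Big)\,d\alpha .
\end{equation}
For example, all three areas equal $1$ when $r<1$, so
$\Phi^\hex(\xi)=1-\frac{8\xi}{3\sqrt3}+\frac{23\xi^2}{3\pi^2}$ for
$\xi\leqslant\frac{\sqrt3}4$.

Several of the ideas come from earlier work. Summing over flights between
two obstacles goes back to Dahlqvist \cite{Da}. Identity \eqref{1.3} is a
form of the known relation between such flights and those starting from a
random point (see \cite{DDG,MS1}). The areas $V$ are analogs of the
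integrated collision kernel of a lattice, which is computed in \cite{MS1}
from a family of shears. Describing the honeycomb by a congruence is taken
from \cite{BG,Bo}; our choice of basis keeps that congruence out of the
exponential sums. The use of short intervals of slopes together with
Kloosterman sums follows \cite{BZ,Bo}. The lower bound in \eqref{1.2} is
the channel argument of \cite{BGW}, and the upper bound is a second moment
argument in the spirit of \cite{AM}. No result of these papers is assumed.

\section{Translating the problem to rotations of the circle}\label{Sect2}

Let $0<\eta<\frac12$ and $T\geqslant0$. Given $(y,t)\in\T\times[0,1]$, call
an integer $m$ a \emph{hit} if
\begin{equation*}
3\nmid m\qquad\text{and}\qquad y+mt\in[0,\eta]+\Z .
\end{equation*}
Let $N(y,t)$ be the number of hits in $[1,T]$, and put
\begin{equation*}
F_{T,\eta}(t)=\big|\{y\in\T:N(y,t)=0\}\big| .
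\end{equation*}
For fixed $t$, each $m$ prime to $3$ is a hit on an arc of length $\eta$.
Changing first the length of these arcs and then their number, we get
\begin{equation}\label{2.1}
|F_{T,\eta}(t)-F_{T',\eta'}(t)|\leqslant T|\eta-\eta'|+(|T-T'|+1)\eta' .
\end{equation}

\begin{lemma}\label{L1}
For $t\in[0,1]$ put $\ell(t)=\sqrt{1-3t+3t^2}\in[\frac12,1]$ and
\begin{equation*}
T(t)=\frac{\xi}{\eps\ell(t)},\qquad
\eta(t)=\frac{4\eps\ell(t)}{\sqrt3},\qquad
\rho(t)=\frac{3\sqrt3}{4\pi\ell(t)^2}.
\end{equation*}
Then $\int_0^1\rho=1$ and, for $0<\eps<\frac15$,
\begin{equation*}
\PP_\eps^\hex(\xi)=\int_0^1F_{T(t),\eta(t)}(t)\,\rho(t)\,dt+O(\eps).
\end{equation*}
\end{lemma}

\begin{proof}
Place $H$ with its center at the origin and a vertex at $(1,0)$. Repeated
reflection in the sides produces the honeycomb tiling and straightens the
trajectory. With $\bu=(\frac12,-\frac{\sqrt3}2)$ and $\bv=(0,\sqrt3)$, the
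centers of the tiles form the lattice $\Lambda=3\Z\bu+\Z\bv$, and their
vertices are the points
\begin{equation*}
m\bu+n\bv,\qquad m,n\in\Z,\quad 3\nmid m .
\end{equation*}
Up to $O(\eps^2)$, therefore, $\PP_\eps^\hex(\xi)$ is the probability that
a segment of length $\xi/\eps$, with uniform origin $\bx\in H$ and uniform
direction $\omega$, avoids the closed discs of radius $\eps$ about these
points.

By symmetry under rotation through $2\pi/3$ we may take
$|\omega|\leqslant\pi/3$. These are the directions of the vectors
$\bu+t\bv$, $0\leqslant t\leqslant1$, whose lengths are $\ell(t)$. Since
$\tan\omega=\sqrt3(2t-1)$, the variable $t$ has probability density $\rho$.

Fix $t$ and drop it from $\ell,T,\eta$. By periodicity, $H$ may be replaced
by any fundamental domain of $\Lambda$. We take
$\bx=x(\bu+t\bv)+(y-\frac\eta2)\bv$ with $(x,y)$ uniform in
$[0,3)\times[0,1)$. The segment then consists of the points
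\begin{equation*}
\lambda(\bu+t\bv)+\big(y-\tfrac\eta2\big)\bv,\qquad
x\leqslant\lambda\leqslant x+T .
\end{equation*}
The line containing it has distance
$\frac{\sqrt3}{2\ell}|y-\frac\eta2+mt-n|$ from $m\bu+n\bv$. Hence this line
meets a disc with first index $m$ if and only if $m$ is a hit. At such a
meeting $|\lambda-m|\leqslant2\eps<1$, as one sees by comparing abscissae.
Consequently, unless there is a hit in $[-1,4]\cup[T-1,T+4]$, the segment
avoids all discs exactly when $N(y,t)=0$. The exceptional values of $y$ have
measure $O(\eta)=O(\eps)$.
\end{proof}

Theorem \ref{T1} will be deduced from the next statement, which is proved
in Sections \ref{Sect3}--\ref{Sect5}.

\begin{theorem}\label{T2}
Let $K\geqslant1$ and $\delta>0$, and let $\Psi$ be given by \eqref{1.5} and
\eqref{1.6}. For $0<\eta<\frac12$, $0\leqslant T\leqslant K/\eta$ and every
interval $I\subseteq[0,1]$,
\begin{equation*}
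\int_IF_{T,\eta}(t)\,dt=|I|\,\Psi(T\eta)
+O_{K,\delta}\big(\eta^{\frac14-\delta}\big).
\end{equation*}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Convergence.} The product $T(t)\eta(t)=4\xi/\sqrt3$ does not depend
on $t$; call it $s$. Divide $[0,1]$ into $M$ equal intervals, and on each of
them replace the functions $T,\eta,\rho$ of Lemma \ref{L1} by their values
at the left endpoint. By \eqref{2.1}, this changes the integral by
$O(M^{-1}+\eps)$ when $\xi$ is bounded. Theorem \ref{T2}, applied to each
interval, gives
\begin{equation}\label{2.2}
\PP_\eps^\hex(\xi)=\Psi(s)+O\big(M^{-1}+M\eps^{\frac14-\delta}\big).
\end{equation}
The choice $M=\lceil\eps^{-1/8}\rceil$ yields \eqref{1.1} and \eqref{1.5}.

For the tail bounds we fix $s\geqslant1$, take $T=s/\eta$, and use
$\Psi(s)=\lim_{\eta\to0}\int_0^1F_{T,\eta}$.

\emph{Upper bound.} For $m\ne m'$, the map $(y,t)\mapsto(y+mt,y+m't)$ is a
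surjective endomorphism of $\T^2$, so it preserves Lebesgue measure. Thus
$N$ is a sum of pairwise independent indicator functions on $\T^2$, and its
variance is at most its mean $\frac23s+O(\eta)$. By Chebyshev's inequality,
$\int_0^1F_{T,\eta}$ is at most the reciprocal of this mean. Hence
$\Psi(s)\leqslant\frac3{2s}$.

\emph{Lower bound.} Consider the intervals
$[\frac aq,\frac aq+\frac1{4qT}]$ with $(a,q)=1$ and
$0\leqslant a<q\leqslant\frac1{4\eta}$. They are disjoint and contained in
$[0,1]$, because distinct fractions with denominators
$q,q'\leqslant\frac1{4\eta}$ differ by at least
$\frac1{qq'}>\frac1{4qT}$. If $t$ lies in such an interval, a hit in
$[1,T]$ forces $y\in\frac1q\Z+[-\frac1{4q},\eta]$. This subset of $\T$ has
measure at most $\frac14+q\eta\leqslant\frac12$, so
$F_{T,\eta}(t)\geqslant\frac12$. By Lemma \ref{L4} below,
\begin{equation*}
\Psi(s)\geqslant\lim_{\eta\to0}\ \frac1{8T}\sum_{q\leqslant1/(4\eta)}
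\frac{\varphi(q)}q=\frac3{16\pi^2s}.
\end{equation*}
This proves \eqref{1.2}, and with it $\Psi(\infty)=0$.

\emph{Monotonicity.} Since $h$ is bounded and nonnegative, $\Psi$ is $C^1$
and convex, with $\Psi(0)=1$. If $\Psi'(s_0)\geqslant0$ for some $s_0$, then
$\Psi$ is nondecreasing on $[s_0,\infty)$, contrary to \eqref{1.2}. So
$\Psi$ decreases strictly to $0$, and in particular it is positive.
\end{proof}

\section{Three arithmetic estimates}\label{Sect3}

The estimates of this section are classical; we include their proofs. Write
$e(x)=e^{2\pi ix}$, let $\bar x$ denote an inverse of $x$ modulo $q$, and
put
\begin{equation*}
S(m,n;q)=\sum_{\substack{x\bmod q\\(x,q)=1}}e\Big(\frac{mx+n\bar x}q\Big).
\end{equation*}
Recall that the number $\sigma_0(q)$ of divisors of $q$ satisfies
$q/\varphi(q)\leqslant\sigma_0(q)\ll_\delta q^\delta$. The first lemma is
proved by Kloosterman's fourth moment method \cite{Kl}.

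\begin{lemma}\label{L2}
$S(m,n;q)\ll_\delta(m,n,q)^{\frac14}q^{\frac34+\delta}$ for every
$\delta>0$.
\end{lemma}

\begin{proof}
Let $g=(m,n,q)$. The units $u$ modulo $q$ act by
$(m,n)\mapsto(um,\bar un)$, and $S$ is constant on orbits. A unit that
fixes $(m,n)$ satisfies $(u-1)g\equiv0\pmod q$, so the orbit of $(m,n)$ has
at least $\varphi(q)/g$ elements. By orthogonality,
\begin{equation*}
\frac{\varphi(q)}g\,|S(m,n;q)|^4\leqslant
\sum_{m',n'\bmod q}|S(m',n';q)|^4=q^2R,
\end{equation*}
where $R$ is the number of quadruples of units modulo $q$ with
$x_1+x_2\equiv x_3+x_4$ and $\bar x_1+\bar x_2\equiv\bar x_3+\bar x_4$.
Multiplying the second congruence by $x_1x_2x_3x_4$ and eliminating $x_4$
gives
\begin{equation*}
(x_1+x_2)(x_1-x_3)(x_2-x_3)\equiv0\pmod q .
\end{equation*}
So for some factorization $q=q_1q_2q_3$ the three factors are divisible by
$q_1,q_2,q_3$ respectively. Each factorization allows $q^2$ triples of
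values of the factors modulo $q$. Each triple determines $2x_3$, and hence
at most two quadruples. Thus $R\leqslant2\sigma_0(q)^2q^2$ and
$|S(m,n;q)|^4\leqslant2g\sigma_0(q)^3q^3$.
\end{proof}

\begin{lemma}\label{L3}
Let $f:\T\to[0,1]$ have total variation at most $B$, where $B\geqslant1$.
If $(\kappa,q)=1$ and $I\subseteq[0,1]$ is an interval, then
\begin{equation*}
\sum_{\substack{a\in qI\\(a,q)=1}}f\Big(\frac{\kappa\bar a}q\Big)
=|I|\,\varphi(q)\int_0^1f+O_\delta\big(Bq^{\frac34+\delta}\big).
\end{equation*}
\end{lemma}

\begin{proof}
At the cost of one term we may assume $I\subseteq[0,1)$. For integers
$0\leqslant x<q$, expand
\begin{equation*}
\mathbf 1_I\Big(\frac xq\Big)=\sum_m\beta_m\,e\Big(\frac{mx}q\Big),\qquad
f\Big(\frac xq\Big)=\sum_n\gamma_n\,e\Big(\frac{nx}q\Big),
\end{equation*}
with $m,n\in(-\frac q2,\frac q2]$. Then $\beta_0=|I|+O(1/q)$ and
$\gamma_0=\int_0^1f+O(B/q)$. Summation by parts gives
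$\beta_m\ll1/(1+|m|)$ and $\gamma_n\ll B/(1+|n|)$.

The sum in the lemma equals $\sum_{m,n}\beta_m\gamma_nS(m,\kappa n;q)$. The
pair $(0,0)$ contributes the main term, up to $O(B)$. For $d\mid q$, the
sum of $|\beta_m\gamma_n|$ over the other pairs with $(m,n,q)=d$ is
$\ll Bd^{-1}\log^2(2q)$. By Lemma \ref{L2}, these pairs contribute
$\ll_\delta Bq^{\frac34+\frac\delta2}\log^2(2q)$. Summing over the divisors
$d$ of $q$ completes the proof.
\end{proof}

\begin{lemma}\label{L4}
For $x\geqslant0$,
\begin{align*}
\sum_{q\leqslant x,\ 3\mid q}\frac{\varphi(q)}q
&=\frac{3x}{2\pi^2}+O\big(\log(x+2)\big),\\
\sum_{q\leqslant x,\ 3\nmid q}\frac{\varphi(q)}q
&=\frac{9x}{2\pi^2}+O\big(\log(x+2)\big).
\end{align*}
\end{lemma}

\begin{proof}
Let $k\in\{1,3\}$, and write $[d,k]$ for the least common multiple. Since
$\varphi(q)/q=\sum_{d\mid q}\mu(d)/d$, the sum of $\varphi(q)/q$ over the
multiples $q\leqslant x$ of $k$ is
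\begin{equation*}
\sum_{d\leqslant x}\frac{\mu(d)}d\Big\lfloor\frac x{[d,k]}\Big\rfloor
=x\sum_{d=1}^\infty\frac{\mu(d)}{d\,[d,k]}+O\big(\log(x+2)\big).
\end{equation*}
For $k=1$ the series equals $6/\pi^2$. For $k=3$ its Euler factor
$1-\frac19$ is replaced by $\frac13-\frac19$, which gives $3/(2\pi^2)$. The
second formula follows by subtraction.
\end{proof}

\section{Coding the pairs of consecutive hits}\label{Sect4}

Fix $T,\eta,I$ as in Theorem \ref{T2} and put $s=T\eta$. From now on,
implied constants may depend on $K$ and $\delta$.

Let $m$ and $q\geqslant1$ be integers with $3\nmid m(m+q)$. Denote by
$P(m,q)$ the measure of the set of $(y,t)\in\T\times I$ for which $m$ and
$m+q$ are hits and no integer between them is. After translating $y$ by
$mt$, the integers $m$ and $m+q$ are hits exactly when
\begin{equation*}
y=\eta z_0,\qquad y+qt=a+\eta z_1
\end{equation*}
for some $z\in[0,1]^2$ and $a\in\Z$. Here $y$ is represented in $[0,1)$,
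and $z$ and $a$ are unique. For fixed $a$ we have
$dy\,dt=\frac{\eta^2}q\,dz_0\,dz_1$, and for all $k,n\in\Z$,
\begin{equation*}
\frac{y+kt-n}{\eta}=z\Big(\frac kq\Big)+\frac{ka-nq}{q\eta}.
\end{equation*}
The absence of hits $m+k$ with $0<k<q$ is therefore condition \eqref{1.4}
for $r=q\eta$ and the set
\begin{equation*}
\cS_{q,a,m}=\Big\{\Big(\frac kq,\ ka-nq\Big):k,n\in\Z,\ 3\nmid m+k\Big\},
\end{equation*}
which depends on $m$ only modulo $3$. Since $|qt-a|\leqslant\eta<\frac12$,
the conditions $t\in I$ and $a\in qI$ are equivalent for all but at most
two values of $a$. Hence
\begin{equation*}
P(m,q)=\frac{\eta^2}q\bigg(\sum_{a\in qI}V(\cS_{q,a,m},q\eta)+O(1)\bigg).
\end{equation*}

Now integrate \eqref{1.3} over $\T\times I$. The integral of $N$ is
$\frac23s|I|+O(\eta)$. The integral of $(N-1)_+$ is the sum of $P(m,q)$
over $1\leqslant m\leqslant T-q$ with $3\nmid m(m+q)$. For $q\leqslant T$,
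each residue class modulo $3$ contains $\frac13(T-q)+O(1)$ integers of
$[1,T-q]$. The error terms add up to
$O\big(\eta+\eta^2\sum_{q\leqslant T}T/q\big)=O(\eta\log\frac1\eta)$, and we
obtain
\begin{equation}\label{4.1}
\int_IF_{T,\eta}(t)\,dt=|I|\Big(1-\frac{2s}3\Big)+\Sigma
+O\Big(\eta\log\frac1\eta\Big),
\end{equation}
where
\begin{equation*}
\Sigma=\frac\eta3\sum_{q\geqslant1}\frac{(s-q\eta)_+}q\sum_{a\in qI}w(q,a),
\qquad
w(q,a)=\sum_{\substack{c\in\{1,2\}\\3\nmid c+q}}V(\cS_{q,a,c},q\eta).
\end{equation*}

\begin{lemma}\label{L5}
Let $(a,q)=1$. If $3\mid q$ and $\alpha=\bar a/q$, then
\begin{equation*}
w(q,a)=V(\cA_\alpha,q\eta)+V(\cA_{-\alpha},q\eta).
\end{equation*}
If $3\nmid q$ and $\alpha=\overline{3a}/q$, then
\begin{equation*}
w(q,a)=V(\cB_\alpha,q\eta),\qquad w(2q,2a)=V(\cC_\alpha,2q\eta).
\end{equation*}
The function $w$ vanishes at every pair not of one of these three forms.
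\end{lemma}

\begin{proof}
Write an arbitrary pair as $(dq,da)$ with $d\geqslant1$ and $(a,q)=1$, and
let $3\nmid c(c+dq)$. Choose $b\in\Z$ with $ab\equiv1\pmod q$. The relations
$j=ka-nq$ and $k=iq+jb$ define a bijection $(k,n)\mapsto(i,j)$ of $\Z^2$,
so
\begin{equation*}
\cS_{dq,da,c}=\Big\{\Big(\frac{i+jb/q}d,\ dj\Big):
i,j\in\Z,\ 3\nmid c+iq+jb\Big\}.
\end{equation*}
If this set contains a point $(i/d,0)$ with $0<i<d$, then no $z$ satisfies
\eqref{1.4}. Thus $V=0$ unless $3\mid c+iq$ for all $0<i<d$. As $3\nmid c$,
this leaves only $d=1$, and $d=2$ with $c\equiv-q\not\equiv0\pmod3$.

Suppose that $3\mid q$. Then $d=1$, $3\nmid b$, and both values of $c$
occur. The condition $3\nmid c+jb$ reads $j\not\equiv1$ for one of them and
$j\not\equiv-1\pmod 3$ for the other. The two sets are $\cA_\alpha$ and the
mirror image of $\cA_{-\alpha}$ in the horizontal axis. This reflection
preserves $V$, as the substitution $z\mapsto(1-z_0,1-z_1)$ shows.

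Suppose that $3\nmid q$, and take $b=3\cdot\overline{3a}$. Then
$b/q=3\alpha$ and the condition becomes $3\nmid c+iq$. For $d=1$ we must
have $c\equiv q\pmod3$, which gives $\cB_\alpha$. For $d=2$ we have
$c\equiv-q\pmod3$, which gives $\cC_\alpha$.
\end{proof}

\section{The contribution of the three configurations}\label{Sect5}

The areas $V$ need not be computed. Two qualitative properties suffice.

\begin{lemma}\label{L6}
Let $\cX\in\{\cA,\cB,\cC\}$. Then $V(\cX_\alpha,r)$ is nonincreasing in
$r$. For $0<r\leqslant K$, its total variation in $\alpha\in\T$ is
$O_K(1)$.
\end{lemma}

\begin{proof}
If $r'>r$, then $z(x)+y/r'$ lies between $z(x)\in[0,1]$ and $z(x)+y/r$. So
a point $z$ that violates \eqref{1.4} for $r$ also violates it for $r'$.

For the second claim, let $0\leqslant\alpha\leqslant1$ and label the points
of $\cX_\alpha$ by $(i,j)$. Only the labels with $|j|\leqslant K$ and
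$|i|\leqslant3K+2$ can matter in \eqref{1.4}. As $\alpha$ varies, each of
these points moves horizontally at a constant speed of at most $3K$. Hence
$O_K(1)$ cuts divide $[0,1]$ into open intervals, on each of which the same
labels lie in the strip $0<x<1$.

Let $\alpha,\alpha'$ belong to one such interval, and let $(x,y)$, $(x',y)$
be the two positions of a point in the strip. Then
$|z(x)-z(x')|\leqslant3K|\alpha-\alpha'|$. So the conditions imposed by
the two positions agree unless $z(x)+y/r$ is within $3K|\alpha-\alpha'|$
of $0$ or $1$. Such $z$ form a set of area $O_K(|\alpha-\alpha'|)$, because
one of the coefficients $1-x$, $x$ in $z(x)$ is at least $\frac12$. Thus
$V$ is Lipschitz with constant $O_K(1)$ on each interval. Since
$0\leqslant V\leqslant1$, each cut adds at most $2$ to the variation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Put
\begin{equation*}
g_\cX(r)=(s-r)_+\int_0^1V(\cX_\alpha,r)\,d\alpha .
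\end{equation*}
Insert Lemma \ref{L5} into $\Sigma$. By Lemma \ref{L6}, the sums over $a$
can be evaluated by Lemma \ref{L3}, with $\kappa=\pm1$ if $3\mid q$ and
$\kappa=\bar3$ otherwise. This gives
\begin{equation*}
\begin{split}
\Sigma={}&\frac{2|I|\eta}3\sum_{3\mid q}\frac{\varphi(q)}q\,g_\cA(q\eta)
+\frac{|I|\eta}3\sum_{3\nmid q}\frac{\varphi(q)}q
\Big(g_\cB(q\eta)+\frac12g_\cC(2q\eta)\Big)\\
&+O\Big(\eta\sum_{q\leqslant T}q^{-\frac14+\delta}\Big),
\end{split}
\end{equation*}
and the error term is $O(\eta^{\frac14-\delta})$. By Lemma \ref{L6} again,
each $g_\cX$ is nonincreasing. It is also bounded by $K$ and vanishes for
$r\geqslant s$. Partial summation with Lemma \ref{L4} therefore replaces
the sums over $q$ by integrals, with an error $O(\eta\log\frac1\eta)$:
\begin{equation*}
\begin{split}
\Sigma&=\frac{|I|}{\pi^2}\int_0^s
\Big(g_\cA(r)+\frac32g_\cB(r)+\frac38g_\cC(r)\Big)\,dr
+O\big(\eta^{\frac14-\delta}\big)\\
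&=|I|\int_0^s(s-r)h(r)\,dr+O\big(\eta^{\frac14-\delta}\big).
\end{split}
\end{equation*}
Together with \eqref{4.1}, this is the assertion of Theorem \ref{T2}.
\end{proof}

\begin{remark}
Lemma \ref{L2} may be replaced by Weil's bound
$|S(m,n;q)|\leqslant\sigma_0(q)(m,n,q)^{1/2}q^{1/2}$
\cite[Corollary 11.12]{IK}. The same proofs then give the error
$O(Bq^{\frac12+\delta})$ in Lemma \ref{L3} and $O(\eta^{\frac12-\delta})$
in Theorem \ref{T2}. The error in \eqref{2.2} becomes
$O(M^{-1}+M\eps^{\frac12-\delta})$, and $M=\lceil\eps^{-1/4}\rceil$
improves \eqref{1.1} to
\begin{equation*}
\PP_\eps^\hex(\xi)=\Phi^\hex(\xi)+O_\delta\big(\eps^{\frac14-\delta}\big),
\end{equation*}
again uniformly on compact subsets of $[0,\infty)$.
\end{remark}

\end{document}
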